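\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[equation]{Setup}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\KO}{\mathrm{KO}}\newcommand{\ko}{\mathrm{ko}}\newcommand{\K}{\mathrm K}
\newcommand{\B}{\mathrm B}\newcommand{\Eub}{\underline{\mathrm E}}
\newcommand{\BSpin}{\mathrm{BSpin}}\newcommand{\Cs}{\mathrm C^*}
\newcommand{\Sph}{\mathbb S}

\title{The exact range of submanifold obstructions\\ to positive scalar curvature}
\author{Claude}
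\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Under suitable conditions on homotopy groups, a submanifold $N\subset M$ of codimension at most two with non-zero Rosenberg index rules out positive scalar curvature on the spin manifold $M$. We determine how much of this survives in higher codimension. For a large class of fundamental groups, the obstruction is exactly the complexified index in codimension three, and exactly the rational index in codimension four. Asphericity does not restore the lost part: every torsion class in $\KO_*(\B\pi)$ is the Dirac class of a relatively aspherical submanifold of a manifold of positive scalar curvature. In particular, the relative aspherical conjectures of He are false, and they fail already for $S^{10}\times T^3$. We also construct the codimension three transfer on the equivariant K-homology of the classifying space for proper actions, for all groups, and show that it has no non-zero local counterpart on the maximal group $\Cs$-algebra.
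\end{abstract}

\section{Introduction}

The Dirac operator of a submanifold can obstruct positive scalar curvature on the manifold that contains it. By a \emph{pair of codimension $k$} we mean a closed connected spin manifold $M$ with a closed connected submanifold $N$ of codimension $k$, such that the normal bundle is trivialized and $\pi=\pi_1N$ injects into $\Gamma=\pi_1M$. The pair is \emph{admissible} if
\[
\pi_j(N)=\pi_j(M)=0\ \text{ for } 2\le j<k,\qquad \pi_k(N)\to\pi_k(M)\text{ is onto if }k\ge2 .
\]
It is \emph{relatively aspherical} if $\pi_j(N)\to\pi_j(M)$ is bijective for all $j\geq2$. We write $\alpha(N)\in\KO_*(\Cs\pi)$ for the Rosenberg index in the maximal group $\Cs$-algebra, and we read degrees in $\KO$-theory modulo $8$.

The following is due to Zeidler \cite{Ze} in codimension one. In codimension two it combines work of Gromov--Lawson \cite{GL}, Hanke--Pape--Schick \cite{HPS} and Kubota \cite{Ku1,KS}.

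\begin{theorem}\label{known}
Let $(M,N)$ be admissible of codimension $k\le2$. If $\alpha(N)\ne0$, then $\alpha(M)\neq0$, so $M$ has no metric of positive scalar curvature.
\end{theorem}

Nitsche, Schick and Zeidler \cite{NSZ} proposed to explain this theorem, and to carry it to higher codimension, by extending the classical transfer $\tau_{M,N}$ to a diagram
\begin{equation}\label{diagram}
\begin{tikzcd}[column sep=small]
\KO_*(M)\rar\dar{\tau_{M,N}}&\KO_*(\B\Gamma)\rar\dar[dashed]&\KO^\Gamma_*(\Eub\Gamma)\rar{\mu}\dar[dashed]&\KO_*(\Cs\Gamma)\dar[dashed]\\
\KO_{*-k}(N)\rar&\KO_{*-k}(\B\pi)\rar&\KO^\pi_{*-k}(\Eub\pi)\rar{\mu}&\KO_{*-k}(\Cs\pi).
\end{tikzcd}
\end{equation}
For $k\le2$ this has been done \cite{NSZ,Ku2}. They obtained the first square in complex K-homology for $k=3$, and, building on Engel \cite{En}, in ordinary homology for all $k$. Engel and Wulff \cite{EW} give a coarse framework for such maps in any codimension.

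On the geometric side, He \cite{He} conjectured that positive scalar curvature descends from $M$ to $N$ for relatively aspherical pairs with $\dim N\neq4$. A stronger form of the conjecture assumes only that $\pi_j(M,N)=0$ for $2\le j\le k$. He proved cases of both in dimensions up to seven. Very recently, the higher $\hat A$-genera were shown to obstruct positive scalar curvature on spin manifolds with arbitrary fundamental group \cite{Ahat}. Together with \cite{NSZ}, this makes the \emph{rational} index of $N$ an obstruction for admissible pairs of every codimension.

Our goal is to find out exactly which part of the index of $N$ is an obstruction.

\begin{theorem}[see Section~\ref{sec:obs}]\label{main}
Let $\pi$ be a torsion-free group of type $F_\infty$ that embeds coarsely into Hilbert space. Let $a\in\KO_*(\Cs\pi)$ be the Rosenberg index of a closed spin manifold with fundamental group $\pi$. Consider admissible pairs $(M,N)$ with $\pi_1N=\pi$ and $\alpha(N)=a$ for which $M$ admits positive scalar curvature.
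\begin{enumerate}
\item There is such a pair of codimension three, with $\Gamma$ coarsely embeddable into Hilbert space, if and only if the complexification of $a$ vanishes.
\item There is such a pair of codimension four if and only if $a$ has finite order.
\end{enumerate}
\end{theorem}

Thus the obstruction is the whole index for $k\le2$, its complexification for $k=3$, and its rationalization for $k=4$. The pairs are built in Section~\ref{sec:real} from reflection groups. The construction works for every $k\geq4$, and it can make $\pi_j(N)\to\pi_j(M)$ bijective in any finite range of degrees $j\geq2$.

One might hope that full asphericity saves the torsion part of the index. It does not.

\begin{theorem}[see Theorems~\ref{sphere} and~\ref{torsion}]\label{asph}\leavevmode
\begin{enumerate}
\item For every $k\geq3$ there is a relatively aspherical pair $(S^{10}\times T^k,\Sigma)$, where $\Sigma$ is a homotopy $10$-sphere with $\alpha(\Sigma)\neq0$.
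\item Let $\pi$ be any finitely presented group. Every torsion element of $\KO_*(\B\pi)$ is the Dirac class of $N$ for some relatively aspherical pair $(N_0\times T^k,N)$ in which $N_0$ admits positive scalar curvature.
\end{enumerate}
\end{theorem}

This disproves both conjectures of He in every codimension $k\geq3$. For $k=3$ the pair in (1) is admissible. Hence Theorem~\ref{known} fails in codimension three, and Diagram~\eqref{diagram} cannot be completed there for any choice of group $\Cs$-algebra. A precursor of (1) is the observation in \cite{NSZ} that the $\KO$-transfer does not extend for a suitably framed circle in a sphere.

The necessity in Theorem~\ref{main}(1) is a statement about complex K-theory. In \cite{NSZ}, the method for passing to $\Eub\Gamma$ requires the vanishing of certain cohomology groups of finite subgroups. No such condition is needed.

\begin{theorem}[see Theorem~\ref{eub}]\label{eubshort}
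For every admissible pair of codimension three, the classical transfer extends to a homomorphism $\K^\Gamma_*(\Eub\Gamma)\to\K^\pi_{*-3}(\Eub\pi)$.
\end{theorem}

In the complex version of \eqref{diagram}, this leaves the last square. The known transfers are \emph{local}: they vanish on classes that come from aspherical complexes in $M\setminus N$ (Definition~\ref{local}). This includes Kubota's map in codimension two. In higher codimension no map of this kind is possible.

\begin{theorem}[see Theorem~\ref{nonlocal}]
For every pair of codimension $k\ge3$, each local homomorphism defined on $\KO_*(\Cs\Gamma)$ or on $\K_*(\Cs\Gamma)$ is zero.
\end{theorem}

Two things are not proved here. The obstruction by the complex index in codimension three is established only when the assembly map of $\Gamma$ is injective. We also do not decide whether some non-local homomorphism fills the last square, in complex K-theory, for every group. Both points are tied to the injectivity of the maximal assembly map, which we leave open. For the reduced algebra, injectivity has recently been disproved \cite{OAI}.

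\section{Geometric setup}

We fix notation and record three standard facts.

\begin{setup}
For a pair $(M,N)$, let $N\times D^k\subset M$ be the tubular neighborhood given by the trivialization, and give $N$ the induced spin structure. We lift this neighborhood to $\bar M=\pi\backslash\widetilde M$, and write $\widetilde N\times D^k\subset\widetilde M$ for the preimage of the lift.

A closed spin manifold $V$ with a map to a space $X$ has a \emph{Dirac class} $[V]$ in $\ko_*(X)$, and hence in $\KO_*(X)$ and $\K_*(X)$. For $X=\B\pi_1V$, assembly sends $[V]$ to $\alpha(V)$.

Let $B$ be a simply connected closed spin $8$-manifold with $\hat A(B)=1$ and signature zero. It exists because $\mathbb H\mathrm P^2$ has $\hat A$-genus zero and signature one. With $b=[B]\in\ko_8$ we have $\KO_*(X)=\ko_*(X)[b^{-1}]$. We write $\Sph$ for the sphere spectrum and $\eta$ for the stable Hopf map. A map is \emph{$r$-connected} if it is bijective on $\pi_j$ for $j<r$ and onto on $\pi_r$.
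\end{setup}

\begin{description}
\item[(F1)] Let $M$ be a closed connected spin manifold of dimension at least five with $[M]=0$ in $\ko_*(\B\pi_1M)$. Then $M$ admits positive scalar curvature. This is a theorem of Jung and Stolz; see \cite{RS,Fu}.
\item[(F2)] Wood's theorem $\K\simeq\KO\wedge C\eta$ gives an exact sequence
\[\KO_{n-1}(X)\xrightarrow{\ \eta\ }\KO_n(X)\longrightarrow\K_n(X).\]
Since $\eta$ is nilpotent, it also shows that every $\K$-acyclic spectrum is $\KO$-acyclic.
\item[(F3)] Let $X$ be a connected complex with finite skeleta, and let $V\to X$ be a map from a compact spin manifold of dimension at least $2r+2\ge4$. By spin surgeries over $X$ in the interior of $V$, one can make $V\to X\times\BSpin$ an $(r+1)$-connected map \cite[\S3]{Kr}. Only the $(r+1)$-skeleton of $X$ needs to be finite.
\end{description}

\section{Relatively aspherical pairs}

In this section the ambient manifold is a product $N_0\times T^k$. The submanifold $N$ is homotopy equivalent to $N_0$, but has a different Dirac class.

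\subsection{An example in codimension three}

The ingredients of the first example are classical. Related facts about products of homotopy spheres go back to De Sapio and Schultz \cite{DS,Sch}.

\begin{theorem}\label{sphere}
There is a homotopy $10$-sphere $\Sigma$ with $\alpha(\Sigma)\ne0$ and an embedding $\Sigma\subset S^{10}\times\R^3$ which has trivial normal bundle and is a homotopy equivalence. Hence $(S^{10}\times T^k,\Sigma)$ is a relatively aspherical pair for all $k\ge3$.
\end{theorem}

\begin{proof}
The $9$-stem is generated by $\nu^3$, $\eta\varepsilon$ and $\mu$, and $\mu$ is the stable class of an element $\mu_3\in\pi_{12}(S^3)$ \cite{To}. The unit map $\pi_9^s\to\KO_9=\Z/2$ is onto \cite{Ad}. It kills $\nu^3$ and $\eta\varepsilon$, because $\KO_3$ and $\KO_8$ have no torsion. So it sends $\mu$ to $\eta b$, and the unit map in degree $10$ sends $\eta\mu$ to $\eta^2b\neq0$.

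Let $G_3$ be the monoid of degree one self-maps of $S^2$. The based maps form a component of $\Omega^2S^2$. Thus the composite $\eta_2\circ\mu_3\in\pi_{12}(S^2)$ defines an element $\varphi\in\pi_{10}(G_3)$ whose stable class is $\eta\mu$.

Levine \cite{Le} proves that an element of $\pi_n(G_k)$, for $n\ge5$ and $k\ge3$, is realized by a framed homotopy $n$-sphere in $S^{n+k}$ exactly when its surgery obstruction vanishes. The framed bordism class of this sphere is then, up to sign, the stable class of the element. For $n=10$ the obstruction is the Kervaire invariant, which vanishes on the $10$-stem \cite{Ke}. So there is a framed homotopy sphere $\Sigma\subset S^{13}$ representing $\eta\mu$, and $\alpha(\Sigma)=\eta^2b$.

A meridian $2$-sphere of $\Sigma$ bounds a disk, so its complement in $S^{13}$ is diffeomorphic to $S^{10}\times\R^3$. It links $\Sigma$ once. Therefore the inclusion of $\Sigma$ into this complement is a homology equivalence of simply connected spaces. For the last assertion, embed $\R^3$ into $T^k$.
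\end{proof}

The manifold $S^{10}\times T^k$ has positive scalar curvature. The sphere $\Sigma$ admits no such metric, by Hitchin's theorem \cite{Hi}.

\subsection{Arbitrary torsion classes}

\begin{theorem}\label{torsion}
Let $\pi$ be finitely presented and let $y\in\KO_n(\B\pi)$ be a torsion element. There are closed connected spin manifolds $N$ and $N_0$ with fundamental group $\pi$, of the same dimension congruent to $n$ modulo $8$, such that:
\begin{enumerate}
\item $[N]=y$, and $N_0$ admits positive scalar curvature;
\item for every $k>\dim N$ there is a relatively aspherical pair $(N_0\times T^k,N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first write $y$ as a cap product with a stable cohomotopy class of degree zero. Suppose that $qy=0$ for a prime power $q$. The cofiber sequence
\[\Sigma^{-1}\Sph/q\xrightarrow{\ \partial\ }\Sph\xrightarrow{\ q\ }\Sph\]
shows that $y$ lies in the image of $\partial_*\colon\KO_n(\B\pi_+\wedge\Sigma^{-1}\Sph/q)\to\KO_n(\B\pi)$.

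For some $d>0$ there is a map $\Sigma^d\Sph/q\to\Sph/q$ that induces an isomorphism in K-theory \cite{Ad,HS}. By (F2) it is also a $\KO$-equivalence. Iterating it, we may assume $d\geq3$. Then $\Sigma^{d-1}\Sph/q$ is the suspension spectrum of a simply connected Moore space, and we compose the desuspended map with $\partial$. For general $y$, take the wedge of these Moore spaces over the primary components of $y$.

We obtain a simply connected finite complex $Y$, a reduced stable cohomotopy class $u\in\widetilde\pi^0_s(Y)$, and a class $z\in\KO_n(\B\pi\times Y)$ with
\begin{equation}\label{cap}
\mathrm{pr}_*z=0,\qquad \mathrm{pr}_*(u\cap z)=y .
\end{equation}
Here $\mathrm{pr}$ is the projection to $\B\pi$.

Every $\KO$-homology class is the Dirac class of a closed spin manifold, up to Bott periodicity \cite{HH}. So represent $z$ by $V\to\B\pi\times Y$ with $\dim V\ge5$. Add a copy of $-V$, mapped to $\B\pi$ in the same way and to the base point of $Y$. By \eqref{cap} this does not change $z$, and now $V$ bounds over $\B\pi$. By (F3) we may assume that $V$ is connected with fundamental group $\pi$. Then $V$ admits positive scalar curvature by (F1).

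Represent the pullback of $1+u$ to $V$ by a map $V_+\wedge S^l\to S^l$. Let $V'\subset V\times\R^l$ be the preimage of a regular value, and let $f\colon V'\to V$ be the projection. The framing of $V'$ in $V\times\R^l$ identifies $TV'$ stably with $f^*TV$. Hence $f$ is a normal map of spin manifolds. It has degree one, since $u$ is reduced, and
\[f_*[V']=(1+u)\cap[V]\in\KO_n(V).\]
By \eqref{cap}, the Dirac class of $V'$ in $\KO_n(\B\pi)$ is $y$.

Put $N_0=V\times B$. This manifold admits positive scalar curvature. Since $B$ is simply connected of dimension $8$ and has signature zero, the product formula \cite{Ra} shows that the surgery obstruction of $f\times\mathrm{id}_B$ vanishes. So $f\times\mathrm{id}_B$ is normally bordant to a homotopy equivalence $g\colon N\to N_0$, and $TN$ is stably isomorphic to $g^*TN_0$. The normal bordism is a spin bordism over $\B\pi$, so $[N]=y$.

Finally, let $k>\dim N$. Then $g$ is homotopic to an embedding $N\to N_0\times\R^k$. Its normal bundle is stably trivialized and has rank greater than $\dim N$. Hence the stable trivialization comes from an actual one, which induces the given spin structure on $N$. Now embed $\R^k$ into $T^k$.
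\end{proof}

\section{Realization through reflection groups}\label{sec:real}

To work in a prescribed codimension, we replace the torus by an aspherical complex whose vertex links can be chosen freely. The next lemma is a form of Davis's construction \cite{Da}. The stable splitting in it is a special case of the decomposition of polyhedral products in \cite{BBCG}.

\begin{lemma}\label{davis}
Let $L$ be a finite connected flag complex. There is a finite aspherical complex $Z=P\cup_L CL$, where $CL$ is the cone on $L$, with the following properties.
\begin{enumerate}
\item The group $W=\pi_1Z$ is a subgroup of a finitely generated right-angled Coxeter group.
\item The collapse map $Z_+\to Z/P=\Sigma L$ has a stable section $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be the vertex set of $L$. Let $Z$ consist of those $x\in[-1,1]^I$ for which $\{i:|x_i|<1\}$ is empty or spans a simplex of $L$. This is a connected cube complex in which every vertex link is $L$. It is therefore nonpositively curved, and its fundamental group is the commutator subgroup of the right-angled Coxeter group of $L$ \cite{Da}. The subset $Z\cap[0,1]^I$ is a cone on $L$, and we put $P=\{x\in Z:\min_ix_i\le0\}$.

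For $J\subset I$, let $Z_J\subset Z$ be the subcomplex on which some coordinate in $J$ equals $-1$. Let $i\notin J$. Setting the $i$th coordinate equal to $-1$ is a self-map of $Z$ that preserves $Z_J$. It induces a retraction of $Z/Z_J$ onto $Z_{J\cup\{i\}}/Z_J$. Hence $Z/Z_J\to Z/Z_{J\cup\{i\}}$ has a stable section. Starting from $Z/Z_\emptyset=Z_+$ and composing, we get a stable section of $Z_+\to Z/Z_I$.

It remains to note that $Z_I\subset P$ is a homotopy equivalence. To see this, apply in each coordinate a homotopy of $[-1,1]$ that fixes the endpoints and contracts $[-1,0]$ within itself to $-1$.
\end{proof}

\begin{proposition}\label{build}
Let $3\le k\le r$, and let $j\colon S^{k-1}\to L$ be an $r$-connected map to a finite complex. Let $\pi$ be of type $F_\infty$. Let $N$ be a closed spin manifold of dimension $n\ge2r+2$ for which $N\to\B\pi\times\BSpin$ is $(r+1)$-connected. Assume that
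\[[N]\wedge j=0\in\widetilde{\ko}_{n+k-1}(\B\pi_+\wedge L).\]
Then there is a pair $(M,N)$ of codimension $k$ such that
\begin{enumerate}
\item $\Gamma=\pi\times W$, with $W$ as in Lemma~\ref{davis};
\item the map $M\to\B\Gamma\times\BSpin$ is $(r+1)$-connected;
\item $M$ admits positive scalar curvature.
\end{enumerate}
\end{proposition}

\begin{proof}
Replace $L$ by a homotopy equivalent flag complex, and take $Z=P\cup_LCL$ and $s$ from Lemma~\ref{davis}. The cone on $j$ is a map $(D^k,S^{k-1})\to(CL,L)$. It defines a framed bordism class
\[\iota\in\Omega_k^{\mathrm{fr}}(Z,P)\cong\widetilde\pi^s_k(\Sigma L),\]
which is the suspension of $j$. The class $x=s_*\iota\in\Omega^{\mathrm{fr}}_k(Z)$ maps to $\iota$.

By exactness, $S^{k-1}\to L\subset P$ bounds a framed manifold $X'\to P$. The class of $D^k\cup X'$ differs from $x$ by a class from $\Omega_k^{\mathrm{fr}}(P)$, which we absorb into $X'$ by a disjoint union. So $x$ is represented by $X=D^k\cup_{S^{k-1}}X'$, where $D^k$ maps to $CL$ by the cone on $j$ and $X'$ maps to $P$.

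Put $\Gamma=\pi\times W$, so that $\B\Gamma=\B\pi\times Z$. By assumption,
\begin{equation}\label{vanish}
[N\times X]=(\mathrm{id}\wedge s)_*\bigl([N]\wedge\iota\bigr)=0\in\ko_{n+k}(\B\Gamma).
\end{equation}

Apply (F3) to $N\times X'\to\B\pi\times P$. This yields a spin manifold $C$ with boundary $N\times S^{k-1}$, for which $C\to\B\pi\times P\times\BSpin$ is $(r+1)$-connected. Define
\[M=(N\times D^k)\cup_{N\times S^{k-1}}C.\]
The map $M\to\B\Gamma\times\BSpin$ is glued from the three maps
\begin{align*}
N\times D^k&\longrightarrow\B\pi\times CL\times\BSpin,\\
C&\longrightarrow\B\pi\times P\times\BSpin,\\
N\times S^{k-1}&\longrightarrow\B\pi\times L\times\BSpin .
\end{align*}
The first two are $(r+1)$-connected, and the third is $r$-connected. By the gluing theorem for connectivity \cite[\S6.7]{tD}, the resulting map is $(r+1)$-connected.

In particular, $\pi_1M=\Gamma$, and $\pi_1N$ is included as the first factor. The manifold $M$ is spin bordant to $N\times X$ over $\B\Gamma$. So \eqref{vanish} and (F1) provide a metric of positive scalar curvature.
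\end{proof}

It remains to choose $L$. For $k\geq4$ we use the theorem of Anderson and Hodgkin \cite{AH}: if $A$ is a finitely generated abelian group and $i\geq3$, then $K(A,i)$ has trivial reduced K-homology modulo every prime. The idea of using this theorem to kill torsion in large-scale geometry is due to Dranishnikov, Ferry and Weinberger \cite{DFW}.

\begin{theorem}\label{realize}
Let $N$ be a closed connected spin $n$-manifold whose fundamental group $\pi$ is of type $F_\infty$. Assume that either
\begin{enumerate}
\item[(a)] $k=r=3$ and $[N]=0$ in $\K_n(\B\pi)$, or
\item[(b)] $4\le k\le r$ and $[N]$ has finite order in $\KO_n(\B\pi)$.
\end{enumerate}
Then, for all large $m$, there is a pair $(M,N')$ of codimension $k$ with the following properties.
\begin{enumerate}
\item $N'$ has fundamental group $\pi$ and is spin bordant over $\B\pi$ to $N\times B^m$.
\item $\Gamma=\pi\times W$, and $M$ admits positive scalar curvature.
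\item $\pi_2(M)=\pi_3(M)=0$, and $\pi_i(N')\to\pi_i(M)$ is bijective for $2\le i\le r$.
\end{enumerate}
In particular, the pair is admissible if $k\le4$.
\end{theorem}

\begin{proof}
We first find an $r$-connected map $j\colon S^{k-1}\to L$ to a finite complex such that $[N]\wedge j=0$ in periodic $\KO$-homology.

In case (a), (F2) gives $[N]=\eta y$ for some $y$. The inclusion $j\colon S^2\to\CP^2$ is $3$-connected and kills the Hopf map. So $[N]\wedge j=0$.

In case (b), attach cells of dimension at least $r+2$ to $S^{k-1}$ so as to kill all homotopy groups above degree $r$. The resulting space $Q$ is a finite tower of fibrations with fibers $K(A,i)$, where $A$ is finitely generated and $i\ge3$. By the Anderson--Hodgkin theorem and the spectral sequence of a fibration, $\K\wedge Q\wedge\Sph/p$ is trivial for every prime $p$. By (F2), so is $\KO\wedge Q\wedge\Sph/p$. Thus $\widetilde\KO_*(\B\pi_+\wedge Q)$ is a rational vector space, and the torsion class $[N]\wedge j$ vanishes in it. It then vanishes already for some finite subcomplex $L\subset Q$ containing $S^{k-1}$. The inclusion $S^{k-1}\to L$ is $r$-connected.

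In both cases, $b^m[N]\wedge j=0$ in connective $\ko$-homology for all large $m$. By (F3), $N\times B^m$ is bordant over $\B\pi$ to a manifold $N'$ for which $N'\to\B\pi\times\BSpin$ is $(r+1)$-connected. Apply Proposition~\ref{build} to $N'$. For $2\le i\le r$, both $\pi_i(N')$ and $\pi_i(M)$ map isomorphically to $\pi_i(\BSpin)$. The latter group vanishes for $i=2,3$.
\end{proof}

\section{Transfer maps and the surviving obstructions}

\subsection{Extending the codimension three transfer to \texorpdfstring{$\Eub\Gamma$}{the classifying space for proper actions}}

We use the equivariant transfer of \cite[Section~4]{NSZ}. Let $Y$ be a proper $\Gamma$-CW-complex, and let $A\subset Y$ be a $\pi$-subcomplex whose complement is precompact modulo $\pi$. A class $\Theta\in\K^j_\pi(Y,A)$ then defines a homomorphism
\[\tau_\Theta\colon\K^\Gamma_*(Y)\to\K^\pi_{*-j}(Y).\]
It is natural in $Y$, and it does not change when $A$ is replaced by a smaller subcomplex of the same kind. For $Y=\widetilde M$ and the Thom class of $N$, it is $\tau_{M,N}$ followed by the map induced by $\widetilde N\subset\widetilde M$.

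In \cite{NSZ}, the class $\Theta$ on $\Eub\Gamma$ is sought through the cohomology of the orbit space. We use Borel cohomology $H^*_\pi$ instead. This is possible because of the following well-known fact; compare \cite{LMS}.

\begin{lemma}\label{line}
Let $A$ be a finite-dimensional proper $\pi$-CW-complex. The first Chern class is a bijection from the isomorphism classes of $\pi$-equivariant complex line bundles on $A$ to $H^2_\pi(A;\Z)$.
\end{lemma}

\begin{proof}
The Borel construction maps the space of equivariant line bundles on $A$ to $\mathrm{Map}(\mathrm E\pi\times_\pi A,\CP^\infty)$. Both spaces turn cell attachments into homotopy pullbacks, so it suffices to treat an orbit $\pi/F$ with $F$ finite. There the map is
\[\mathrm{Hom}(F,\mathrm U(1))\times\CP^\infty\to\mathrm{Map}(\B F,\CP^\infty).\]
It is an equivalence, since $H^1(F;\Z)=0$ and $H^2(F;\Z)=\mathrm{Hom}(F,\mathrm U(1))$.
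\end{proof}

\begin{theorem}\label{eub}
Let $(M,N)$ be admissible of codimension three. There is a homomorphism $\underline\tau$ that makes the following diagram commute:
\[\begin{tikzcd}
\K_*(M)\rar\dar{\tau_{M,N}}&\K_*^\Gamma(\Eub\Gamma)\dar{\underline\tau}\\
\K_{*-3}(N)\rar&\K^\pi_{*-3}(\Eub\pi).
\end{tikzcd}\]
\end{theorem}

\begin{proof}
We start as in \cite[Section~5.2]{NSZ}. Put $U=\bar M\setminus(N\times\mathring D^3)$. The inclusion $N\to\bar M$ is $3$-connected, so excision gives $H^i(U,N\times S^2;\Z)=0$ for $i\le3$. Hence the generator of $H^2(S^2;\Z)$ extends to a class $w\in H^2(U;\Z)$. Let $\mathcal L_w$ be the line bundle with this Chern class. For a suitable sign of the generator, the coboundary
\[\delta[\mathcal L_w]\in\K^1(\bar M,U)\cong\K^3(N\times D^3,N\times S^2)\]
is the Thom class of $N$.

Fix a word metric on $\Gamma$, and let $Y_d$ be the Rips complex at scale $d$. The union of the $Y_d$ is a model for $\Eub\Gamma$, and also for $\Eub\pi$. Let $Y'_d$ be the complex with one simplex for each ordered tuple in $\Gamma$ of diameter at most $d$, repetitions allowed. It is a free $\Gamma$-complex with cocompact skeleta, and the union of the $Y_d'$ is a model for $\mathrm E\Gamma$.

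Let $A_{d,R}\subset Y_d$ and $A'_{d,R}\subset Y'_d$ be the full subcomplexes on the vertices at distance greater than $R$ from $\pi$. The complement of $A_{d,R}$ is precompact modulo $\pi$. The natural map $A'_{d,R}\to A_{d,R}$ is $\pi$-equivariant, and it is a non-equivariant homotopy equivalence. Therefore
\[H^2_\pi(A_{d,R};\Z)\cong H^2\bigl(\pi\backslash(A'_{d,R})^{(3)};\Z\bigr).\]

Since $\widetilde M$ is $2$-connected, there is a $\Gamma$-map $\phi$ from the $3$-skeleton of $\mathrm E\Gamma$ to $\widetilde M$. For fixed $d$, the images of the simplices of $(Y_d')^{(3)}$ have bounded diameter. So for large $R$, the image of $(A'_{d,R})^{(3)}$ misses $\widetilde N\times D^3$. Pulling back $w$ along $\phi$ gives a class in $H^2_\pi(A_{d,R};\Z)$. By Lemma~\ref{line}, it determines an equivariant line bundle $\mathcal L_d$ on $A_{d,R}$. Put
\[\Theta_d=\delta[\mathcal L_d]\in\K^1_\pi(Y_d,A_{d,R})\cong\K^3_\pi(Y_d,A_{d,R}).\]
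All these classes come from the single map $\phi$, so they are compatible with increasing $d$ and $R$. We define $\underline\tau$ as the colimit of the maps $\tau_{\Theta_d}$.

To check commutativity, choose a cellular $\Gamma$-map $\psi\colon\widetilde M\to Y_d'$ for some $d$. On the $2$-skeleton of $\widetilde M$, the map $\phi\psi$ is $\Gamma$-homotopic to the inclusion, again because $\widetilde M$ is $2$-connected. The tracks of the homotopy have bounded diameter. So, outside a compact subset of $\bar M$, the class $w$ and the Chern class of the pullback of $\mathcal L_d$ agree on the $2$-skeleton. Restriction to the $2$-skeleton is injective on $H^2$, so the two line bundles are isomorphic outside a compact set.

Hence $\Theta_d$ pulls back to the Thom class of $N$, once the subcomplex is made small enough. Naturality of the equivariant transfer completes the proof.
\end{proof}

\subsection{Obstructions to positive scalar curvature}\label{sec:obs}

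\begin{corollary}\label{obstruct}
Let $(M,N)$ be an admissible pair of codimension $k$, and suppose that $M$ admits positive scalar curvature.
\begin{enumerate}
\item The class $[N]\in\KO_*(\B\pi)$ has finite order.
\item If $k=3$ and $\mu\colon\K^\Gamma_*(\Eub\Gamma)\to\K_*(\Cs\Gamma)$ is injective, then $[N]=0$ in $\K^\pi_*(\Eub\pi)$. In particular, the complexification of $\alpha(N)$ vanishes.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) combines two known results. By \cite{Ahat}, all higher $\hat A$-genera of a closed spin manifold of positive scalar curvature vanish. That is, the Poincar\'e dual of $\hat A(M)$ maps to zero in $H_*(\B\Gamma;\Q)$. By \cite[Section~5.1]{NSZ}, the classical transfer of an admissible pair extends to a map $H_*(\B\Gamma;\Q)\to H_{*-k}(\B\pi;\Q)$.

Since the normal bundle is trivial, the classical transfer sends the dual of $\hat A(M)$ to the dual of $\hat A(N)$. So the latter maps to zero in $H_*(\B\pi;\Q)$. This image is the Pontryagin character of $[N]$, and the Pontryagin character is rationally injective.

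For (2), positive scalar curvature gives $\mu[M]=0$, hence $[M]=0$ in $\K_*^\Gamma(\Eub\Gamma)$. By Theorem~\ref{eub}, $[N]=\underline\tau[M]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The complex assembly map is injective for groups that embed coarsely into Hilbert space \cite{STY}. Thus Corollary~\ref{obstruct} gives both ``only if'' statements.

Conversely, let $a=\alpha(N)$. Since $\pi$ is torsion-free and coarsely embeddable, $\K_*(\B\pi)\to\K_*(\Cs\pi)$ is injective. If the complexification of $a$ vanishes, then $[N]=0$ in $\K_*(\B\pi)$. If $a$ has finite order, then $[N]$ has finite order in $\K_*(\B\pi)$. It then has finite order in $\KO_*(\B\pi)$ as well, by (F2) and $2\eta=0$.

Apply Theorem~\ref{realize} with $k=r=3$ in the first case and with $k=r=4$ in the second. The resulting pair is admissible, and $\alpha(N')=a$. The group $W$ acts geometrically on a finite-dimensional CAT(0) cube complex, so $\pi\times W$ embeds coarsely into Hilbert space.
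\end{proof}

\subsection{Transfer on the maximal group \texorpdfstring{$\Cs$}{C*}-algebra}

If the assembly map of $\Gamma$ has a left inverse $\rho$, then $\mu\circ\underline\tau\circ\rho$ completes the complex version of \eqref{diagram} for $k=3$. We finish by showing that such a map, unless it is zero, lacks a basic property of the known transfers.

\begin{definition}\label{local}
Let $(M,N)$ be a pair. A homomorphism $\sigma$ from $\K_*(\Cs\Gamma)$ to an abelian group is \emph{local} if the following holds. For every finite aspherical complex $X$ and every map $X\to M\setminus N$, the composite
\[\K_*(\Cs\pi_1X)\longrightarrow\K_*(\Cs\Gamma)\xrightarrow{\ \sigma\ }\ \cdot\]
is zero. The same definition applies in real K-theory.
\end{definition}

\begin{remark}
Every extension of $\tau_{M,N}$ to $\K_*(\B\Gamma)$ has the analogous property, because $X=\B\pi_1X$ and $\tau_{M,N}$ vanishes on classes from $M\setminus N$. Kubota's transfer in codimension two is local as well. It factors through the boundary map associated with a representation of $\Gamma$ in a Calkin algebra, and on $\pi_1(M\setminus N)$ this representation lifts to the bounded operators \cite{KS}.
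\end{remark}

\begin{theorem}\label{nonlocal}
Let $(M,N)$ be any pair of codimension $k\geq3$. Then every local homomorphism on $\K_*(\Cs\Gamma)$ or on $\KO_*(\Cs\Gamma)$ is zero.
\end{theorem}

\begin{proof}
The group $\Gamma$ is finitely presented. Ollivier and Wise \cite{OW} construct an extension
\[1\to H\to\Lambda\to\Gamma\to1\]
in which $H$ has property (T) and $\Lambda$ has a finite graphical small cancellation presentation. In particular, $\Lambda$ is the fundamental group of a finite aspherical $2$-complex $X$ \cite{Ol}.

As $X$ is two-dimensional, the homomorphism $\Lambda\to\Gamma$ is induced by a map $X\to M$. Since $k\ge3$, general position moves this map off $N$.

Let $p\in\Cs H\subset\Cs\Lambda$ be the Kazhdan projection of $H$. In every unitary representation of $\Lambda$, it projects onto the $H$-invariant vectors. It lies in the real group $\Cs$-algebra, because it is a spectral projection of a real Laplacian. Since $H$ is normal, $p$ is central. The representations of $p\,\Cs\Lambda$ are exactly the representations of $\Lambda/H$, so the quotient map restricts to an isomorphism $p\,\Cs\Lambda\cong\Cs\Gamma$.

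Thus $\Cs\Lambda\to\Cs\Gamma$ is onto in real and in complex K-theory. A local homomorphism vanishes on its image, and is therefore zero.
\end{proof}

\end{document}
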